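\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}

\title[Slopes of graded projective resolutions]
{Weakly $F$-determined algebras and the slopes of graded projective resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a finite dimensional graded algebra of infinite global dimension, the smallest and the largest degree of a generator of the $n^{th}$ projective in the minimal resolution of the simple modules are asymptotic to $\alpha n$ and $\beta n$. We determine which slopes occur. Over every field, the possible values of $\beta$ are exactly the upper semicomputable real numbers $\ge 1$, the possible values of $\alpha$ are exactly the lower semicomputable real numbers $\ge1$, and every such pair with $\alpha<\beta$ is realized. For monomial algebras and for $F$-determined algebras both slopes are rational. The main tool is an algebra of global dimension at most two whose derived category retracts, up to a shifted copy, onto a product of copies of itself.
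\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is about the degrees in which the minimal graded projective resolution of the semisimple part of a graded algebra is generated. Koszul algebras and $d$-Koszul algebras \cite{be} are defined by prescribing these degrees. More generally, given a function $F\colon\mathbb N\to\mathbb N$, Green and Marcos \cite{gm1,gm2} call an algebra {\it $F$-determined} if the $n^{th}$ projective is generated in degree $F(n)$, and {\it weakly $F$-determined} if it is generated in degrees at most $F(n)$. Their $2$-$d$-determined algebras satisfy a bound of the second kind. Cassidy and Phan \cite{cp} showed that this bound does not make the Ext-algebra finitely generated. The underlying problem is to know which degree functions occur at all. We solve its asymptotic form for finite dimensional algebras. We first describe the results, and collect the notation at the end of the section.

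Let $\Lambda=K\Gamma/I$ be finite dimensional, where $K$ is a field, $\Gamma$ is a finite quiver and $I$ is a length homogeneous ideal. Let $\cdots\to P^1\to P^0\to\Lambda_0\to0$ be a minimal graded projective resolution, and assume that it is infinite. Write $b_n$ and $t_n$ for the smallest and the largest degree of a minimal generator of $P^n$. Thus $n\mapsto t_n$ is the least function $F$ for which $\Lambda$ is weakly $F$-determined. In Section \ref{slopes} we see that the limits
\[\alpha(\Lambda)=\lim_{n\to\infty}b_n/n\quad\mbox{ and }\quad\beta(\Lambda)=\lim_{n\to\infty}t_n/n\]
exist. We call them the {\it lower slope} and the {\it upper slope} of $\Lambda$. Both equal $d/2$ if $\Lambda$ is $d$-Koszul. Proposition \ref{rational} shows that they are rational whenever $\Lambda$ is monomial or $F$-determined.

The corresponding suprema, such as Backelin's rate \cite{ba} and the slope of Avramov, Conca and Iyengar \cite{aci}, have been studied mainly for commutative algebras; see \cite{kwz} for the noncommutative case. For Golod rings and some related commutative rings, Limbu, \c Sega and Vraciu \cite{lsv} recently proved that $t_n/n$ converges to its maximum, which is a rational number. It has long been known that Betti numbers and Hilbert series can be much less regular than this \cite{an}. However, we know of no earlier finite dimensional algebra with an irrational slope.

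A real number is {\it upper semicomputable} if it is the infimum of a computable sequence of rational numbers, and {\it lower semicomputable} if it is the supremum of such a sequence. Each class contains all computable numbers, such as $\sqrt2$ and $\pi$, and also numbers which are not computable. Proposition \ref{limits} shows that $\beta(\Lambda)$ belongs to the first class and $\alpha(\Lambda)$ to the second. Our main result says that there is no other restriction on either slope.

\vskip .15in
\noindent{\bf Theorem \ref{main}.} {\em Let $K$ be any field, and consider the finite dimensional algebras $\Lambda=K\Gamma/I$ of infinite global dimension, with $I$ homogeneous.
\begin{enumerate}
\item The upper slopes of these algebras are exactly the upper semicomputable numbers $\ge1$.
\item Their lower slopes are exactly the lower semicomputable numbers $\ge1$.
\item Let $1\le\alpha<\beta$. There is such an algebra with $\alpha(\Lambda)=\alpha$ and $\beta(\Lambda)=\beta$ if and only if $\alpha$ is lower semicomputable and $\beta$ is upper semicomputable.
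\item Every rational number $\ge1$ is both the lower and the upper slope of one such algebra.
\end{enumerate}}
\vskip .15in

\noindent
The only pairs left undecided are those in which $\alpha=\beta$ is a computable irrational number. One consequence of the theorem is that the comparison of $\Lambda$ with its associated monomial algebra $\Lambda_{mon}$ can lose a linear amount in the degrees, for every admissible order at once. Another is that the optimal linear bound for a single algebra need not be computable (Corollary \ref{conseq}).

To prescribe a slope one must control the whole resolution, since any unwanted syzygy could change the limit. Section \ref{retract} provides this control. For each $q$, Theorem \ref{self} gives an algebra $B$ of global dimension at most $2$ and complexes of $B$-bimodules $X_1,\dots,X_q,Y_1,\dots,Y_q$ such that $X_s\Lot_BY_{s'}$ is $B\oplus B[1]$ if $s=s'$, and is zero otherwise. These complexes behave like the operations of writing on a stack and of reading from it, and they do so on every object of the derived category.

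In Section \ref{machines} we attach an algebra to each machine with five stacks, and read off the degrees in its resolution from the runs of the machine. In Section \ref{realize} we construct a suitable machine and prove the main theorem. That section closes with some questions.

Several ingredients come from other work. The encoding of a presentation by a quiver with three vertices goes back to Neeman, Ranicki and Schofield \cite{nrs}, and the fact that $Z\oplus Z[1]$ lifts from an idempotent completion is familiar from \cite{th}. These two devices were combined in the recent counterexample \cite{o} to the finitistic dimension conjecture. From \cite{o} we also take the method of turning a complex of bimodules into a trivial extension algebra. There, a functor is realized on the modules over a localization of $B$, and is not controlled on the other $B$-modules. Theorem \ref{self} removes this limitation by making $B$ encode itself. The self-reference is in the spirit of \cite{drs}. The form of Theorem \ref{main}, and the use of a binary counter to control frequencies, are modeled on the description by Hochman and Meyerovitch \cite{hm} of the entropies of shifts of finite type.

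We now fix notation. Modules are right modules unless we say otherwise, paths are composed from left to right, and $\otimes$ means $\otimes_K$. The field $K$ acts centrally on all bimodules. The ideal of $K\Gamma$ generated by the arrows is denoted by $J$, and we always assume that $I\subset J^2$. The idempotent at a vertex $v$ is $e_v$. Complexes are indexed homologically, and $X[1]_n=X_{n-1}$. We set
\[\Supp(\Lambda)=\{(n,j)\mid\Tor^{\Lambda}_n(\Lambda_0,\Lambda_0)_j\ne0\}.\]
Then $(n,j)\in\Supp(\Lambda)$ if and only if $P^n$ has a minimal generator of degree $j$. In particular, $b_n$ and $t_n$ are the same for left and for right modules.

\section{Restrictions on the slopes}\label{slopes}

Throughout this section $\Lambda=K\Gamma/I$ is finite dimensional and of infinite global dimension, and $I$ is homogeneous. The arguments here are standard, and we include them for the convenience of the reader.

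\begin{prop}\label{limits}
The limits $\alpha(\Lambda)$ and $\beta(\Lambda)$ exist, and $1\le\alpha(\Lambda)\le\beta(\Lambda)<\infty$. The first is lower semicomputable and the second is upper semicomputable.
\end{prop}

\begin{proof}
Let $L$ be the largest degree in which $\Lambda$ is nonzero. The $m^{th}$ syzygy of $\Lambda_0$ is a quotient of $P^m$. Hence it has a finite filtration by simple modules lying in degrees between $b_m$ and $t_m+L$. Applying $\Tor_n^{\Lambda}(-,\Lambda_0)$ gives
\[b_{m+n}\ge b_m+b_n\quad\mbox{ and }\quad t_{m+n}+L\le(t_m+L)+(t_n+L).\]
By Fekete's lemma the limits exist, with $\alpha(\Lambda)=\sup_n b_n/n$ and $\beta(\Lambda)=\inf_n(t_n+L)/n$. Since $n\le b_n\le t_n$, we get the stated inequalities.

The ideal $I$ is defined over a finitely generated subfield of $K$, and $b_n$ and $t_n$ are unchanged by field extension. Arithmetic in a finitely generated field is effective, so the minimal resolution can be computed one step at a time. Thus $(b_n)$ and $(t_n)$ are computable sequences.
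\end{proof}

\begin{prop}\label{rational}
If $\Lambda$ is monomial, or is $F$-determined for some $F$, then $\alpha(\Lambda)$ and $\beta(\Lambda)$ are rational.
\end{prop}

\begin{proof}
Let $\Lambda$ be monomial. Form a finite directed graph whose vertices are the nonzero paths of positive length. Draw an edge $p\to q$ if $q$ starts where $p$ ends, $pq=0$, and $pq'\ne0$ for every proper prefix $q'$ of $q$. The first syzygy of $p\Lambda$ is the direct sum of the corresponding modules $q\Lambda$; see \cite{ghz}. So the generators of $P^n$ correspond to the walks $p_1\to\cdots\to p_n$ in which $p_1$ is an arrow, and the degree of such a generator is the sum of the lengths of the $p_i$. The two slopes are therefore the least and the greatest mean length along a simple cycle that such walks can reach.

Now let $\Lambda$ be $F$-determined. By minimality, $F$ is strictly increasing. The matrix of the Hilbert series of the spaces $e_u\Lambda e_v$ has polynomial entries. Its inverse is $\sum_n(-1)^nz^{F(n)}M_n$, where each $M_n$ is a nonzero matrix of nonnegative integers. The sum of the entries of the inverse is a rational power series over $\mathbb Q$, and its nonzero coefficients occur exactly in the degrees $F(n)$. By the Skolem--Mahler--Lech theorem \cite{le}, this set of degrees is eventually periodic. Hence there are $p,q\ge1$ with $F(n+p)=F(n)+q$ for large $n$, and both slopes equal $q/p$.
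\end{proof}

\section{An algebra that contains several copies of itself}\label{retract}

The aim of this section is Theorem \ref{self}. We construct an algebra whose size is polynomial in $m$ and which can encode any presentation of size $2^m$. For large $m$ it can then encode a product of copies of itself.

An {\it elementary presentation of size $N$} of a $K$-algebra is a presentation with generators $g_1,\dots,g_N$ in which each relation has one of the forms
\[g_i=1,\qquad g_i+g_j=g_l,\qquad g_ig_j=g_l.\]

\begin{lemma}\label{elem}
Suppose that an algebra has a presentation with $a$ generators and $b$ relations, and that each relation is a sum of at most $c$ terms $\pm w$, where $w$ is a monomial of degree at most $2$. Then it has an elementary presentation of size $N$ for every $N\ge a+2+2bc$.
\end{lemma}

\begin{proof}
Add a generator for $1$, and a generator for $0$ with the relation $g+g=g$. Write each relation as an equality of two sums of monomials. Add a generator for each quadratic monomial and for each partial sum. An equality $g=g'$ is expressed as $g+0=g'$. To increase the size, add generators equal to $1$.
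\end{proof}

Fix $m\ge1$ and put $N=2^m$. Let $\Omega=\{1,\dots,N\}^3$. We identify $\Omega$ with $\{0,1\}^{3m}$, so that the three coordinates correspond to three {\it blocks} of $m$ positions. Let $U$ be the algebra with generators
\[\varepsilon^t_{pq}\ \ (1\le t\le3m,\ p,q\in\{0,1\}),\qquad x_1,x_2,x_3,\qquad y_1,\dots,y_5,\qquad h_1,\dots,h_5\]
and the following relations.
\begin{enumerate}
\item[(U1)] For each $t$, the $\varepsilon^t_{pq}$ are $2\times2$ matrix units with $\varepsilon^t_{00}+\varepsilon^t_{11}=1$. Those with different values of $t$ commute.
\item[(U2)] The element $x_r$ commutes with every $\varepsilon^t_{00}$, and with every $\varepsilon^t_{pq}$ for which $t$ is outside the $r^{th}$ block.
\item[(U3)] $y_1=x_1-x_2$, \ $y_2=x_1-x_3$, \ $y_3=x_1-1$, \ $y_4=x_1+x_2-x_3$, \ $y_5=x_1x_2-x_3$.
\item[(U4)] $h_sy_s=0$ for $s=1,\dots,5$.
\end{enumerate}
There are $O(m)$ generators and $O(m^2)$ relations. Each relation has at most four terms, and each term is, up to sign, a monomial of degree at most $2$. By (U1), we have $U=M_{\Omega}(K)\otimes U_0$, where $U_0$ is the centralizer of the $\varepsilon^t_{pq}$. We view the elements of $U$ as matrices over $U_0$.

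\begin{lemma}\label{switch}
Let $C$ be an algebra with an elementary presentation of size $N$. There is a homomorphism $\rho\colon U_0\to C$ with the following property. Let $\psi\colon U_0\to R$ be an algebra homomorphism such that $\psi(u)$ is invertible whenever $\rho(u)=1$. Then there are elements $a_1,\dots,a_N\in U_0$ with $\rho(a_i)=g_i$, and a homomorphism $\sigma\colon C\to R$ with $\sigma(g_i)=\psi(a_i)$.
\end{lemma}

\begin{proof}
By (U2), the matrix $x_r$ is diagonal, and its entry at $\omega\in\Omega$ depends only on the $r^{th}$ coordinate of $\omega$. Denote the entries of $x_1,x_2,x_3$ at $\omega=(i,j,l)$ by $a_i,a'_j,a''_l$. Then $y_1,\dots,y_5$ are diagonal, and their entries at $\omega$ are
\begin{equation}\label{entries}
a_i-a'_j,\qquad a_i-a''_l,\qquad a_i-1,\qquad a_i+a'_j-a''_l,\qquad a_ia'_j-a''_l.
\end{equation}

We define a homomorphism $U\to M_\Omega(C)$ which is the identity on $M_\Omega(K)$. Send $x_r$ to the diagonal matrix whose entry at $\omega=(\omega_1,\omega_2,\omega_3)$ is $g_{\omega_r}$. The images of the $y_s$ are then given by (U3). Send $h_s$ to the diagonal matrix which has a $1$ wherever the image of $y_s$ has a zero diagonal entry, and a $0$ elsewhere. All the relations hold. Let $\rho$ be the restriction of this map to $U_0$, so that $\rho(a_i)=\rho(a'_i)=\rho(a''_i)=g_i$.

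Since $y_s$ is diagonal, (U4) gives $(h_s)_{\omega\omega}(y_s)_{\omega\omega}=0$. If $\rho$ kills $(y_s)_{\omega\omega}$, then it sends $(h_s)_{\omega\omega}$ to $1$. In that case $\psi((h_s)_{\omega\omega})$ is invertible, and so $\psi$ kills $(y_s)_{\omega\omega}$. Thus each element in (\ref{entries}) which is killed by $\rho$ is killed by $\psi$. It follows first that $\psi(a_i)=\psi(a'_i)=\psi(a''_i)$, and then that the $\psi(a_i)$ satisfy the defining relations of $C$.
\end{proof}

Let $B=B_m$ be the following quotient of a path algebra. The vertices are $0,1,2$. There are arrows $z'\colon0\to1$ and $z''\colon1\to2$. For each generator $u$ of $U$ there are also arrows $u'\colon0\to1$ and $u''\colon1\to2$. The relations are $u'z''=z'u''$, for each generator $u$, together with the relations obtained from (U1)--(U4) by the substitutions
\[1\mapsto z'z'',\qquad u\mapsto u'z'',\qquad uv\mapsto u'v''.\]
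There are no paths of length $3$. Hence $B$ is finite dimensional, and its reduced bar resolution over the span of the vertices is a projective bimodule resolution of length at most $2$. The same is true of any finite product of copies of $B$.

\begin{thm}\label{self}
Let $\Sigma$ be a nonempty finite set and let $B=B_m$, with $m$ sufficiently large. There are bounded complexes $X_s$ and $Y_s$ of finitely generated projective $B$-bimodules, for $s\in\Sigma$, such that, in the derived category of $B$-bimodules,
\[X_s\otimes_BY_s\cong B\oplus B[1]\quad\mbox{ and }\quad X_s\otimes_BY_{s'}\cong0\ \mbox{ for }s\ne s'.\]
\end{thm}

\begin{proof}
Let $C$ be the product of $|\Sigma|$ copies of $B_m$. As an algebra, $C$ is generated by its vertices and arrows, subject to $O(m^2)$ relations of the kind allowed in Lemma \ref{elem}. The number of terms in a relation is bounded independently of $m$. So, for large $m$, the algebra $C$ has an elementary presentation of size $2^m$. Fix such an $m$ and such a presentation. Let $\rho$ be given by Lemma \ref{switch}, and write $\rho$ also for the induced map $U\to M_\Omega(C)$.

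We define a $B$-$C$-bimodule $Y$. For $i=0,1,2$, let $e_iY$ be the free right $C$-module $C^\Omega$ of column vectors. Let $z'$ and $z''$ act as the identity, and let $u'$ and $u''$ act as $\rho(u)$. We shall find a bounded complex $X$ of finitely generated projective $C$-$B$-bimodules such that
\begin{equation}\label{section}
X\otimes_BY\cong C\oplus C[1]
\end{equation}
in the derived category of $C$-bimodules. The theorem follows from this. Indeed, if $f_s$ is the identity element of the factor of $C$ indexed by $s$, we take $X_s=f_sX$ and let $Y_s$ be a finite projective bimodule resolution of $Yf_s$.

{\it Step 1.} Let $\cK$ and $\cK'$ be the bounded homotopy categories of finitely generated projective $C$-$B$-bimodules and $C$-bimodules, respectively. Consider the triangle functor $\Phi=-\otimes_BY\colon\cK\to\cK'$. Let $\cT$ be the idempotent completion of the Verdier quotient $\cK/\ker\Phi$. By \cite[Theorem 1.5]{bs}, the category $\cT$ is triangulated. Since idempotents split in $\cK'$, the functor $\Phi$ induces a triangle functor $\cT\to\cK'$, which we also call $\Phi$.

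For every $Z\in\cT$, the object $Z\oplus Z[1]$ is isomorphic to the image of an object of $\cK$. To see this, choose $Z'$ such that $Z\oplus Z'$ lies in $\cK/\ker\Phi$, and take the cone of the idempotent endomorphism with image $Z'$. In particular, $\Phi(Z)=0$ implies $Z=0$. Hence a morphism of $\cT$ is invertible as soon as its image under $\Phi$ is invertible.

{\it Step 2.} Put $G_i=C\otimes e_iB$, so that $\Phi(G_i)=C\otimes C^\Omega$. Left multiplication on the second factor by an element of $e_iBe_j$ is a morphism $G_j\to G_i$, which we denote by the same symbol. The functor $\Phi$ sends $z'$ and $z''$ to identity maps, so they are invertible in $\cT$.

Set $\psi(u)=u'z'^{-1}\in\End_\cT(G_0)$ for each generator $u$ of $U$. The relations of $B$ give $v''z''^{-1}=z'^{-1}v'$. Consequently
\[u'v''(z'z'')^{-1}=\psi(u)\psi(v)\quad\mbox{ and }\quad u'z''(z'z'')^{-1}=\psi(u).\]
Thus $\psi$ defines a homomorphism $U\to\End_\cT(G_0)$, and $\Phi(\psi(u))=1\otimes\rho(u)$ for all $u\in U$. By Step 1, $\psi(u)$ is invertible if $\rho(u)=1$. Lemma \ref{switch} now gives a homomorphism $\sigma\colon C\to\End_\cT(G_0)$. Its image lies in $\psi(U_0)$, and $\Phi(\sigma(c))$ is left multiplication by $c$ on each coordinate of $C^\Omega$.

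Right multiplication on the first factor gives an action of $C^{op}$ on each $G_i$. This action commutes with the arrows, and hence with $\psi(U)$. Let $G\in\cT$ be the summand of $G_0$ defined by the image under $\psi$ of one diagonal matrix unit of $M_\Omega(K)$. This idempotent commutes with $C^{op}$ and with $\sigma(C)$. We obtain a homomorphism
\[C^{op}\otimes C\longrightarrow\End_\cT(G).\]
Moreover $\Phi(G)=C\otimes C$, and composing the homomorphism with $\Phi$ gives the usual identification of $C^{op}\otimes C$ with the endomorphism ring of the free bimodule $C\otimes C$. Since idempotents split in $\cT$, we get an additive functor $\Psi$ from the finitely generated projective $C$-bimodules to $\cT$ such that $\Phi\Psi$ is isomorphic to the inclusion in $\cK'$.

{\it Step 3.} Take a resolution
\[0\to Q_2\xrightarrow{d_2}Q_1\xrightarrow{d_1}Q_0\to C\to0\]
by finitely generated projective bimodules. Let $Z_1$ be a cone of $\Psi(d_2)$. Since $\Psi(d_1)\Psi(d_2)=0$, the map $\Psi(d_1)$ factors through a map $v\colon Z_1\to\Psi(Q_0)$. Let $Z$ be a cone of $v$.

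In the derived category of $C$-bimodules, $\Phi(Z_1)$ is the cokernel of $d_2$, and $\Phi(v)$ is the map induced by $d_1$. Hence $\Phi(Z)\cong C$. By Step 1, there is an $X\in\cK$ which is isomorphic in $\cT$ to $Z\oplus Z[1]$. This $X$ satisfies (\ref{section}).
\end{proof}

The summand $B[1]$ cannot be omitted when $|\Sigma|\ge2$. Without it, the Grothendieck group of $C$ would be a direct summand of that of $B$.

\section{The algebra of a machine}\label{machines}

For the rest of the paper, a {\it stack} is an infinite sequence of letters of a finite alphabet $\Sigma$, whose first letter is called its top. We work with five stacks. An {\it instruction} either pushes a given letter onto a given stack, or pops a given letter from a given stack. A pop can be carried out only if that letter is on top. A word in the instructions is {\it executable} if it can be carried out, from left to right, for some initial contents of the stacks.

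Given a word, consider the subword that concerns one stack. Repeatedly cancel a push which is immediately followed by a pop of the same letter. The original word is executable if and only if, for each stack, what remains is a sequence of pops followed by a sequence of pushes. For an executable word $w$, let $\nu(w)$ be the total number of instructions that remain, and let $\gamma(w)$ be the number of cancelled pairs. Note that $\nu(ww')\le\nu(w)+\nu(w')$.

A {\it machine} is a finite directed graph in which every edge is labelled by a word of at most nine instructions. The empty word is allowed. The vertices are called {\it states}. A {\it run} is a finite path $w$ whose concatenated label is executable. It may start in any state. We write $|w|$ for the number of edges of $w$, and we apply $\nu$ and $\gamma$ to $w$ through its label. Thus $\nu(w)\le9|w|$.

Fix $B$, $X_s$ and $Y_s$ as in Theorem \ref{self}. Fix also an integer $g\ge1$ such that all the $X_s$ and $Y_s$ are concentrated in degrees between $-g$ and $g$. These choices depend only on $K$ and $\Sigma$.

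Let $D=B^{\otimes5}$. To the instruction that pushes $s$ onto the $i^{th}$ stack we attach the complex of $D$-bimodules $B\otimes\cdots\otimes X_s\otimes\cdots\otimes B$, with $X_s$ in position $i$. To the corresponding pop we attach the same complex with $Y_s$ in place of $X_s$. For a word $w$, let $T(w)$ be the tensor product over $D$ of the complexes attached to its instructions, in order. The empty word gives $D$. All terms are projective on either side, so these are derived tensor products.

\begin{lemma}\label{words}
If $w$ is not executable, then $T(w)$ is acyclic. If $w$ is executable, then
\[T(w)\cong\overline T(w)\otimes(K\oplus K[1])^{\otimes\gamma(w)}\]
in the derived category of $D$-bimodules. Here $\overline T(w)$ is a complex of finite dimensional bimodules which is concentrated in degrees between $-g\nu(w)$ and $g\nu(w)$, and is not acyclic.
\end{lemma}

\begin{proof}
The complex $T(w)$ is the tensor product over $K$ of five complexes of $B$-bimodules, one for each stack. By Theorem \ref{self}, each cancellation contributes a factor $K\oplus K[1]$, and a push followed by a pop of a different letter gives an acyclic complex.

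Suppose that $w$ is executable. For each stack we are left with a product of the form
\[Y_{s_1}\otimes_B\cdots\otimes_BY_{s_a}\otimes_BX_{r_1}\otimes_B\cdots\otimes_BX_{r_b}.\]
Tensor it on the left with $X_{s_a}\otimes_B\cdots\otimes_BX_{s_1}$, and on the right with $Y_{r_b}\otimes_B\cdots\otimes_BY_{r_1}$. The result is a nonzero direct sum of shifts of $B$. So the product is not acyclic. Let $\overline T(w)$ be the tensor product over $K$ of these five products.
\end{proof}

In the next two lemmas, a {\it positively graded} algebra is a finite dimensional $\mathbb N$-graded algebra whose degree $0$ part is a product of copies of $K$. The first lemma is known; see \cite{my} and \cite{o}.

\begin{lemma}\label{trivext}
Let $R$ be positively graded, and let $M$ be a finite dimensional graded $R$-bimodule concentrated in positive degrees. Let $A=R\ltimes M$ be the trivial extension, and put $S=A_0=R_0$. Then, compatibly with the gradings,
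\[S\Lot_AS\ \cong\ \bigoplus_{k\ge0}\bigl(S\Lot_RM^{\Lot_Rk}\Lot_RS\bigr)[k].\]
\end{lemma}

\begin{proof}
Give $A$ a second grading, called weight, in which $R$ has weight $0$ and $M$ has weight $1$. Let $P$ be a bounded below complex of graded projective $R$-modules, placed in weight $0$. There is an exact sequence of complexes of $A$-modules
\[0\to P\otimes_RM\to P\otimes_RA\to P\to0,\]
and $M$ acts as zero on the two outer terms. Apply $-\Lot_AS$. The middle term becomes $P\otimes_RS$, which has weight $0$. The left term lies in weights $\ge1$. Hence the weight $0$ part of $P\Lot_AS$ is $P\otimes_RS$. For $k\ge1$, its weight $k$ part is that of $((P\otimes_RM)\Lot_AS)[1]$. Now take for $P$ a projective $R$-resolution of $S$, and use induction on $k$.
\end{proof}

\begin{lemma}\label{subdiv}
Let $A$ be positively graded. There is a finite dimensional algebra $\Lambda=K\Gamma/I$, with $I$ length homogeneous, such that $\Tor_n^\Lambda(\Lambda_0,\Lambda_0)\cong\Tor_n^A(A_0,A_0)$ as graded vector spaces for all $n\ge3$.
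\end{lemma}

\begin{proof}
Present $A$ by a quiver whose arrows are homogeneous of positive degrees. Suppose that some arrow $a\colon u\to v$ has degree at least $2$. Replace it, in the quiver and in the relations, by a path $a_1a_2$ through a new vertex $w$. Give $a_1$ and $a_2$ positive degrees whose sum is the degree of $a$. Call the new algebra $A'$. It suffices to compare $A$ with $A'$, because after finitely many such steps all arrows have degree $1$.

Both the new path algebra and the new ideal decompose according to whether a path begins or ends at $w$. This gives
\[A'=A\oplus a_2A\oplus Aa_1\oplus a_2Aa_1\oplus Ke_w,\]
where $a_2A\cong e_vA$, $Aa_1\cong Ae_u$ and $a_2Aa_1\cong e_vAe_u$. So $A'$ is finite dimensional. The radical of $e_wA'$ is $a_2A'\cong e_vA'$, and hence the simple module at $w$ has projective dimension $1$.

The left $A$-module $(1-e_w)A'=A\oplus Aa_1$ is projective. Thus the functor $-\otimes_A(1-e_w)A'$ is exact, and it takes minimal projective resolutions to minimal projective resolutions. It sends the simple module at $x$ to the simple module at $x$ if $x\ne u$. It sends the simple module at $u$ to a module of length two, whose top is the simple module at $u$ and whose socle is a shift of the simple module at $w$. The long exact sequence for $\Tor$ completes the proof.
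\end{proof}

We can now describe the degrees in a resolution by means of runs.

\begin{prop}\label{compile}
Let $\cM$ be a machine in which every label contains exactly $p$ pushes. Let $h\ge9g+2$ be an integer. For each edge $e$, let $d_e\ge h+9g+10$ be an integer, and let $d(w)$ denote the sum of the $d_e$ along a run $w$. There are a finite dimensional algebra $\Lambda=K\Gamma/I$, with $I$ homogeneous, and a constant $c$ such that the following hold.
\begin{enumerate}
\item For each $(i,j)\in\Supp(\Lambda)$ there is a run $w$ with $|j-d(w)|\le c$ and
\[h|w|-g\nu(w)-c\ \le\ i\ \le\ (h+p)|w|+g\nu(w)+c.\]
\item For each run $w$ there are $(i,j)$ and $(i',j')$ in $\Supp(\Lambda)$ such that $j$ and $j'$ are within $c$ of $d(w)$, and
\[\bigl|i-h|w|\bigr|\le g\nu(w)+c,\qquad\bigl|i'-(h+p)|w|\bigr|\le(g+1)\nu(w)+c.\]
\end{enumerate}
\end{prop}

\begin{proof}
It is enough to construct a positively graded algebra $A$ with these properties. Indeed, Lemma \ref{subdiv} changes only finitely many points of the support. Since $h|w|-g\nu(w)\ge2|w|$, these points concern only finitely many runs, and they are accounted for by enlarging $c$.

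{\it The algebra.} Put $l=h-2+9g$. Let $H$ be the path algebra of the quiver $l\to l-1\to\cdots\to0$, modulo the paths of length $2$. A right $H$-module is the same as a chain complex concentrated in degrees $0,\dots,l$. The simple left $H$-module $S_H$ at the vertex $0$ has the projective resolution
\[0\to He_l\to\cdots\to He_1\to He_0.\]
Tensoring a right $H$-module with this resolution returns the corresponding chain complex.

Let $E=D\otimes H$. For an edge $e$, the complex $T(e)[h-2]$ lies in degrees $0,\dots,l$. We regard it as a $D$-$E$-bimodule $V_e$. Let $W_e$ be the $E$-$D$-bimodule $D\otimes S_H$. The resolution above shows that
\begin{equation}\label{edge}
V_e\Lot_EW_e\cong T(e)[h-2]
\end{equation}
in the derived category of $D$-bimodules.

Let $R$ be the product of one copy $D_q$ of $D$ for each state $q$ and one copy $E_e$ of $E$ for each edge $e$. If $e$ goes from $q$ to $q'$, view $V_e$ as a $D_q$-$E_e$-bimodule and $W_e$ as an $E_e$-$D_{q'}$-bimodule. Set
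\[M=\bigoplus_e(V_e\oplus W_e)\quad\mbox{ and }\quad A=R\ltimes M.\]
The quiver of $R$ has no oriented cycles, so $R$ has finite global dimension.

{\it The grading.} Give the vertex $i$ of $B$ level $i$, and the vertex $i$ of $H$ level $l-i$. Add the levels in tensor products. Then each arrow of $R$ raises the level by $1$, and the levels in $D$ lie between $0$ and $10$. We say that a graded $R$-bimodule $L$ has {\it offset} $a$ if each $e_uLe_v$ is concentrated in degree $\lev(v)-\lev(u)+a$. Any $R$-bimodule can be graded with any given offset, and offsets add under derived tensor products.

Give $R$ offset $0$, give $V_e$ offset $11$, and give $W_e$ offset $d_e-11$. Then $V_e$ lies in degrees $\ge1$, and $W_e$ lies in degrees $\ge d_e-11-l\ge1$. So $A$ is positively graded. Let $S=A_0$.

{\it The resolution.} Subdivide each edge of $\cM$ into two halves, which carry the bimodules $V_e$ and $W_e$. By Lemma \ref{trivext}, the complex $S\Lot_AS$ is a direct sum of complexes indexed by the paths in the subdivided graph.

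First take a path which begins and ends at states. It is a path $w$ of $\cM$, and it consists of $2|w|$ halves. By (\ref{edge}), its summand is
\[\bigl(S_D\Lot_DT(w)\Lot_DS_D\bigr)[h|w|],\]
where $S_D$ is the quotient of $D$ by its radical. This summand has offset $d(w)$, so its internal degrees are within $10$ of $d(w)$. By Lemma \ref{words}, it is acyclic unless $w$ is a run. If $w$ is a run, the summand is
\begin{equation}\label{summand}
\bigl(S_D\Lot_D\overline T(w)\Lot_DS_D\bigr)\otimes(K\oplus K[1])^{\otimes\gamma(w)}[h|w|].
\end{equation}
The first factor of (\ref{summand}) is not acyclic, by Nakayama's lemma applied to the lowest nonzero homology of $\overline T(w)$. Its homology lies in degrees between $-g\nu(w)$ and $g\nu(w)+c$, where $c$ depends only on the global dimension of $D$. If it has homology in degree $i_0$, then (\ref{summand}) has homology in the degrees $i_0+h|w|$ and $i_0+\gamma(w)+h|w|$. Since
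\[p|w|-\nu(w)\le\gamma(w)\le p|w|,\]
this proves (2). It also proves (1) for these summands.

Apart from finitely many paths of length zero, every other path is obtained from a path $w$ of $\cM$ by adding a half edge at one or both ends. For such a path, one or both of the outer factors $S_D$ are replaced by $S\Lot_RW_e$ or $V_e\Lot_RS$. There are finitely many of these complexes, and each is quasi-isomorphic to a bounded complex of projective $D$-modules. So the summand is again acyclic unless $w$ is a run, and in that case it satisfies the bounds in (1) with a larger constant.
\end{proof}

\section{Realization of the slopes}\label{realize}

We need a machine in which the largest possible frequency of certain edges is a prescribed number. The estimate has to hold for all runs, whatever the initial state and the initial contents of the stacks. Some edges of the machine will be {\it marked}, and $\mu(w)$ will denote the number of marked edges traversed by a run $w$.

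\begin{lemma}\label{counter}
There is a finite alphabet $\Sigma$ with the following property. For each upper semicomputable number $y$ with $0<y<1$, there is a machine over $\Sigma$, with exactly four pushes in each label, such that:
\begin{enumerate}
\item for each $\epsilon>0$ there is a constant $c$ such that every run $w$ satisfies
\[11\mu(w)\le(y+\epsilon)\bigl(|w|-\nu(w)/9\bigr)+c;\]
\item there are runs $w_N$ with $|w_N|\to\infty$, $11\mu(w_N)/|w_N|\to y$ and $\nu(w_N)/|w_N|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\{0,1\}^{\mathbb N}$, put $\val(x)=\sum_kx_k2^{-k-1}$. Let $y$ be the infimum of the computable sequence $(y_k)$. Then $\val(x)>y$ if and only if some partial sum of $\val(x)$ exceeds some $y_k$. Hence there is a deterministic Turing machine $\mathsf T$ which, when started at cell $0$ of a one-way infinite tape containing $x$, halts if and only if $\val(x)>y$. It uses a second track of the tape for its computations, and it never moves off the left end. Its tape alphabet $\Theta\supset\{0,1\}$ can be chosen independently of $y$. Let $\Sigma$ be the disjoint union of $\Theta$, $\{0,1\}^2$ and $\{\#,*\}$.

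The states of our machine are $q_0,\dots,q_4$ and the states of $\mathsf T$. Let $s_0$ be the initial state of $\mathsf T$. We write $a^+_i$ for pushing $a$ onto stack $i$, and $a^-_i$ for popping it. The edges are listed below. Here $\xi$ ranges over $\{0,1\}$, the letters $\theta$ and $\eta$ range over $\Theta$, and $s$ ranges over the states of $\mathsf T$.
\[
\begin{array}{lll}
q_0\to q_1 & \#^+_2\,\#^+_3\,\#^+_4\,\#^+_5 & \\[2pt]
q_1\to q_1 & (1,\xi)^-_1\,\xi^+_2 & \\[2pt]
q_1\to q_2 & (0,\xi)^-_1\,(1,\xi)^+_1\,\xi^+_4 & \mbox{marked if }\xi=1\\[2pt]
q_2\to q_2 & \xi^-_2\,(0,\xi)^+_1\,\xi^+_4\,{*}^+_3 & \\[2pt]
q_2\to s_0 & \#^-_2 & \\[2pt]
s\to s' & {*}^-_3\,\theta^-_4\,(\theta')^+_5 & \mbox{if $\mathsf T$ has the move }(s,\theta)\mapsto(s',\theta',\mbox{right})\\[2pt]
s\to s' & {*}^-_3\,\theta^-_4\,(\theta')^+_4\,\eta^-_5\,\eta^+_4 & \mbox{if $\mathsf T$ has the move }(s,\theta)\mapsto(s',\theta',\mbox{left})\\[2pt]
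s\to q_3 & \#^-_3 & \\[2pt]
q_3\to q_3 & \theta^-_4 & \\[2pt]
q_3\to q_4 & \#^-_4 & \\[2pt]
q_4\to q_4 & \theta^-_5 & \\[2pt]
q_4\to q_0 & \#^-_5 &
\end{array}
\]
No other edge is marked. We append copies of $\#^+_2\#^-_2$ to each label until it has exactly four pushes. Each label then has at most nine instructions.

Call a run from $q_0$ to its first return to $q_0$ a {\it cycle}. At the start of a cycle, stack $1$ begins, from the top, with
\[(1,x_0),\dots,(1,x_{k-1}),(0,x_k)\]
for some $k\ge0$, which we call the {\it height} of the cycle. The cycle replaces these letters by $(0,x_0),\dots,(0,x_{k-1}),(1,x_k)$. In other words, it adds $1$ to the binary number formed by the first coordinates, and it leaves the second coordinates unchanged. In doing so, it puts $x_0,\dots,x_k$ on stack $4$, with $x_0$ on top, and it puts $k$ stars on stack $3$. Next it performs exactly $k$ moves of $\mathsf T$, with the tape held on stacks $5$ and $4$. Finally it erases the $k+1$ cells of this tape.

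Thus a cycle of height $k$ has $4k+7$ edges. It contains $x_k$ marked edges, and all its instructions on stacks $2,\dots,5$ cancel. It can be completed only if $\mathsf T$ makes at least $k$ moves on an input beginning with $x_0,\dots,x_k$.

Let $w^\circ$ be a run consisting of $N\ge2$ cycles, and let $k^*$ be the largest of their heights. Let $(c_k,x_k)$, for $0\le k\le k^*$, be the top letters of stack $1$ at the start of $w^\circ$. Put $c_k=x_k=0$ for $k>k^*$, and let $n_0=\sum_kc_k2^k$. The cycles correspond to the integers $n$ with $n_0\le n<n_0+N$. The cycle corresponding to $n$ has height $k$ if and only if $n\equiv2^k-1$ modulo $2^{k+1}$. So the number of cycles of height $k$ differs from $N2^{-k-1}$ by at most $1$, and at most one cycle has height $\ge\lceil\log_2N\rceil$. Using $\sum_kk2^{-k-1}=1$, we obtain
\begin{equation}\label{count}
\begin{split}
|w^\circ|&=11N+4k^*+O(\log^2N),\\
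\mu(w^\circ)&=N\val(x)+O(\log N),\\
\nu(w^\circ)&\le2(k^*+1).
\end{split}
\end{equation}
The implied constants are absolute.

To prove (2), choose $x$ with $\val(x)=y$, and start in state $q_0$ with the letters $(0,x_k)$ on stack $1$. Since $\mathsf T$ does not halt on $x$, we can perform $N$ cycles for any $N$. Their heights are at most $\log_2N$. Now (\ref{count}) gives (2).

To prove (1), note that the set of $x$ with $\val(x)\ge y+\epsilon/2$ is compact, and that $\mathsf T$ halts on each of its elements. So there is a $k_0\ge1$ such that $\mathsf T$ makes fewer than $k_0$ moves on each of them.

Any run can be written as $w=w'w^\circ w''$, where $w^\circ$ consists of $N\ge0$ cycles, and $w'$ and $w''$ each contain at most one marked edge. If $N<2^{k_0}$, then $\mu(w)$ is bounded, and the inequality holds because $\nu(w)\le9|w|$. If $N\ge2^{k_0}$, then some cycle has height at least $k_0$, and so $\val(x)<y+\epsilon/2$. By (\ref{count}) and the subadditivity of $\nu$,
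\[11\mu(w)\le11N(y+\epsilon/2)+O(\log N)\]
and
\[|w|-\nu(w)/9\ \ge\ |w^\circ|-\nu(w^\circ)/9\ \ge\ 11N-O(\log^2N).\]
These two estimates give (1).
\end{proof}

From now on $\Sigma$ is the alphabet of Lemma \ref{counter}. The integer $g$ of Section \ref{machines} is therefore fixed, and does not depend on $y$.

\begin{prop}\label{one}
Let $\lambda>1$ and $\tau>0$. If $\lambda$ is upper semicomputable, there is a finite dimensional algebra $\Lambda=K\Gamma/I$ of infinite global dimension, with $I$ homogeneous, such that
\[\lambda-\tau<\alpha(\Lambda)\le\beta(\Lambda)=\lambda.\]
If $\lambda$ is lower semicomputable, there is such an algebra with
\[\lambda=\alpha(\Lambda)\le\beta(\Lambda)<\lambda+\tau.\]
\end{prop}

\begin{proof}
Fix an integer $r>11(9g\lambda+1)$, and let $h$ be a large integer. We treat the two cases together. In the first case put $\kappa=\lambda h-d$, and in the second put $\kappa=d-\lambda(h+4)$. In each case the integer $d$ is chosen so that
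\[9g\lambda\le\kappa<9g\lambda+1.\]
In both cases $\kappa$ is upper semicomputable. Let $\cM$ be the machine of Lemma \ref{counter} for $y=11\kappa/r$.

Set $d_e=d$ for the unmarked edges. For the marked edges, set $d_e=d+r$ in the first case and $d_e=d-r$ in the second. As $h\to\infty$ we have $d/h\to\lambda>1$. So the hypotheses of Proposition \ref{compile} hold, with $p=4$, when $h$ is large. Let $\Lambda$ be the resulting algebra.

Let $\epsilon>0$. Below, $c$ denotes various constants which may depend on $\epsilon$, $\lambda$ and $\Lambda$. By Lemma \ref{counter}(1), every run satisfies
\[r\mu(w)\le(\kappa+\epsilon)\bigl(|w|-\nu(w)/9\bigr)+c.\]
Since $\kappa/9\ge g\lambda$, it follows that
\begin{equation}\label{key}
r\mu(w)-\kappa|w|+g\lambda\nu(w)\le\epsilon|w|+c.
\end{equation}

Let $(i,j)\in\Supp(\Lambda)$, and let $w$ be a run as in Proposition \ref{compile}(1). Note that $|w|\le i+c$. In the first case,
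\[j-\lambda i\ \le\ d|w|+r\mu(w)-\lambda h|w|+g\lambda\nu(w)+c.\]
In the second case,
\[\lambda i-j\ \le\ \lambda(h+4)|w|+g\lambda\nu(w)-d|w|+r\mu(w)+c.\]
Up to a constant, each right hand side is the left hand side of (\ref{key}). Hence it is at most $\epsilon i+c$.

Next apply Proposition \ref{compile}(2) to the runs $w_N$ of Lemma \ref{counter}(2), for which $r\mu(w_N)/|w_N|\to\kappa$. In the first case we get points $(i_N,j_N)\in\Supp(\Lambda)$ with
\[i_N/|w_N|\to h\quad\mbox{ and }\quad j_N/|w_N|\to d+\kappa=\lambda h.\]
In the second case we get points with
\[i_N/|w_N|\to h+4\quad\mbox{ and }\quad j_N/|w_N|\to d-\kappa=\lambda(h+4).\]
So $\Lambda$ has infinite global dimension, and $j_N/i_N\to\lambda$. Together with the previous paragraph, this shows that $\beta(\Lambda)=\lambda$ in the first case and $\alpha(\Lambda)=\lambda$ in the second.

Finally, Proposition \ref{compile}(1) and the inequality $\nu(w)\le9|w|$ give
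\[\frac{d-r}{h+4+9g}\ \le\ \alpha(\Lambda)\ \le\ \beta(\Lambda)\ \le\ \frac{d+r}{h-9g}.\]
Both bounds tend to $\lambda$ as $h\to\infty$, so they are within $\tau$ of $\lambda$ when $h$ is large.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $K$ be any field, and consider the finite dimensional algebras $\Lambda=K\Gamma/I$ of infinite global dimension, with $I$ homogeneous.
\begin{enumerate}
\item The upper slopes of these algebras are exactly the upper semicomputable numbers $\ge1$.
\item Their lower slopes are exactly the lower semicomputable numbers $\ge1$.
\item Let $1\le\alpha<\beta$. There is such an algebra with $\alpha(\Lambda)=\alpha$ and $\beta(\Lambda)=\beta$ if and only if $\alpha$ is lower semicomputable and $\beta$ is upper semicomputable.
\item Every rational number $\ge1$ is both the lower and the upper slope of one such algebra.
\end{enumerate}
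\end{thm}

\begin{proof}
The conditions in (1), (2) and (3) are necessary by Proposition \ref{limits}. Both slopes of $K[x]/(x^2)$ equal $1$. This example and Proposition \ref{one} prove (1) and (2).

For (3), Proposition \ref{one} gives an algebra $\Lambda'$ with $\alpha<\alpha(\Lambda')\le\beta(\Lambda')=\beta$. There is also an algebra $\Lambda''$ with $\alpha=\alpha(\Lambda'')\le\beta(\Lambda'')<\beta$. It is given by Proposition \ref{one} if $\alpha>1$, and it is $K[x]/(x^2)$ if $\alpha=1$. The support of $\Lambda'\times\Lambda''$ is the union of the two supports, so this product has the required slopes.

For (4), let $\lambda>1$ be rational. Take the machine with one state and one loop $e$, labelled by the empty word. Choose a large $h$ for which $\lambda h$ is an integer, and apply Proposition \ref{compile} with $p=0$ and $d_e=\lambda h$. The resulting algebra has infinite global dimension, and $|j-\lambda i|$ is bounded on its support.
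\end{proof}

\begin{cor}\label{conseq}
Over every field there is a finite dimensional algebra $\Lambda=K\Gamma/I$, with $I$ homogeneous, which has the following two properties.
\begin{enumerate}
\item For every admissible order there is an $\epsilon>0$ such that $t_n(\Lambda_{mon})\ge t_n(\Lambda)+\epsilon n$ for all large $n$.
\item No algorithm decides, given a rational number $\lambda\ge1$, whether there is an integer $c$ such that $\Lambda$ is weakly $F$-determined for $F(n)=\lfloor\lambda n\rfloor+c$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $\Lambda$ so that $\beta(\Lambda)$ is upper semicomputable but not computable. For example, take $\beta(\Lambda)=2-\sum_{n\in\mathcal H}4^{-n-1}$, where $\mathcal H\subset\mathbb N$ is recursively enumerable but not recursive. Then $\beta(\Lambda)$ is irrational.

If $\Lambda_{mon}$ is weakly $F$-determined, then so is $\Lambda$, by \cite[Proposition 7]{gm2}, and $\Lambda_{mon}$ has infinite global dimension because $\Lambda$ does. Hence $\beta(\Lambda)\le\beta(\Lambda_{mon})$. The right hand side is rational by Proposition \ref{rational}, so the inequality is strict. This proves (1).

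The condition in (2) holds if and only if $\lambda>\beta(\Lambda)$. An algorithm deciding it would compute $\beta(\Lambda)$.
\end{proof}

Our methods leave the following questions open.

\vskip .1in
\noindent{\bf Questions}: Let $\Lambda=K\Gamma/I$ be finite dimensional and of infinite global dimension, with $I$ homogeneous.
\begin{enumerate}
\item[(i)] Can $\alpha(\Lambda)=\beta(\Lambda)$ be irrational? Such a number is necessarily computable. The summand $B[1]$ in Theorem \ref{self} prevents our construction from producing an example.
\item[(ii)] Which upper slopes occur when the Ext-algebra of $\Lambda$ is finitely generated? In particular, can a $2$-$d$-Koszul algebra have an irrational upper slope?
\item[(iii)] Can Backelin's rate $\sup_{n\ge2}(t_n-1)/(n-1)$ be irrational?
\end{enumerate}

\end{document}
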